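\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbf C}
\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Asymptotic expansion for squared increment sums of the maximum of isotropic fractional Brownian fields, for every Hurst parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the pointwise maximum of finitely many independent isotropic fractional Brownian fields in a fixed square, and sum its squared increments over the edges of a Poisson--Delaunay graph with intensity $N$. For two fields and Hurst parameter $H<1/2$, Chenavier and Robert proved that the leading term of the centered sum is a local time. For every $H\in(0,1)$ and every number of fields, we expand the sum down to a remainder which satisfies a central limit theorem. The terms of the expansion are local times of the interfaces between the fields, derivatives of these local times and, for $H>1/2$, a renormalized energy of Rosenblatt type. It follows that the limit theorem of Chenavier and Robert holds if and only if $H<2/3$, and we find the exact order and the limit of its error for every $H$. The expansion extends to Brown--Resnick random fields, for which it gives an asymptotically Gaussian estimator of the scale parameter with rate $\sqrt N$.
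\end{abstract}

\noindent\textit{AMS (2020):} 60F05, 60G22, 60D05, 60G55, 60G70.

\section{Introduction}

Let $W^{(1)},\dots,W^{(m)}$ be independent standard isotropic fractional Brownian fields on $\R^2$ with Hurst parameter $H$, and let $W_\vee$ be their pointwise maximum. This maximum is sampled on an independent Poisson point process with intensity $N$. Write $E_N$ for the set of Delaunay edges with left endpoint in $\C=(-1/2,1/2]^2$. We are interested in the behavior, as $N\to\infty$, of
\[
S_N=\sum_{(x,y)\in E_N}\left\{\frac{(W_\vee(y)-W_\vee(x))^2}{|y-x|^{2H}}-1\right\},
\qquad V_{2,N}=\frac{S_N}{\sqrt{|E_N|}} .
\]
For $H<1/2$, Chenavier and Robert proved a central limit theorem when $m=1$ \cite{CRa}. When $m=2$, they showed in \cite{CRb} that
\begin{equation}\label{eq:CR}
\frac{\sqrt3}{3}N^{-(1-H)/2}\,V_{2,N}\xrightarrow{L^2}c_{V_2}L(0),
\end{equation}
where $L$ is the local time of $W^{(2)}-W^{(1)}$ over $\C$ and $c_{V_2}$ is a constant. In \cite{CRc} they obtained the analogue of \eqref{eq:CR}, in probability, for Brown--Resnick random fields. Both results concern the leading term only, and both require $H<1/2$.

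The present paper removes the restriction on $H$ and identifies every term which is at least as large as the Gaussian fluctuations. For all $m\ge1$ and $H\in(0,1)$, we prove that
\begin{equation}\label{eq:intro}
S_N=\sum_{1\le j\le 1/H}3\,\E[D^{jH}]\,N^{1-jH/2}\Lambda_j
+\frac32\,\E[D^{2-2H}]\,N^H\cR\,\one_{\{H>1/2\}}+\cZ_N ,
\end{equation}
where $\cZ_N/\sqrt N$ has a non-degenerate Gaussian limit, independent of the fields. At $H=1/2$ the normalization is $\sqrt{N\log N}$. Here $D$ is the typical edge length at unit intensity. The variable $\Lambda_1$ is a multiple of the total local time of the interfaces, and $\Lambda_2,\Lambda_3,\dots$ are explicit combinations of derivatives of local times. The variable $\cR$ adds up the renormalized Dirichlet energies of the fields, each taken over the region where that field is the largest.

There are three main consequences. First, \eqref{eq:CR} is true exactly for $H<2/3$. The energy enters the limit at $H=2/3$ and dominates beyond this value. Second, the error in \eqref{eq:CR} is determined for every $H$. It is governed by $L''(0)$ for $H<1/3$, by a Gaussian variable for $1/3<H\le1/2$, and by $\cR$ for $H>1/2$. Third, the graph enters the coefficients in \eqref{eq:intro} only through moments of $D$. Weighting the edges according to their lengths can therefore cancel all the terms except $\cZ_N$. This matters for the statistical problem behind \cite{CRb}. The composite likelihood estimators of \cite{CRc} have non-Gaussian limits and rates depending on $H$, whereas we obtain an asymptotically Gaussian estimator of the Brown--Resnick scale parameter with rate $\sqrt N$, for every known $H$.

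Several features of \eqref{eq:intro} have predecessors. For a single Gaussian field, the passage from Gaussian to Rosenblatt limits is classical \cite{BM,DM,Taqqu}. Planar grids are treated in \cite{CW00}, smooth transformations of the field in \cite{CW04}, and smooth random weights in dimension one in \cite{NNT}. Podolskij and Rosenbaum \cite{PR} describe the leading term of the quadratic variation of the absolute value of a fractional Brownian motion, for $H\ne3/4$. Robert \cite{Robert} finds local-time biases for one-dimensional Brown--Resnick processes built on martingales. Derivatives of local times go back to \cite[Section 28]{GH} (see also \cite{HX}), and their role in high-frequency statistics was discovered by Jaramillo, Nourdin and Peccati \cite{JNP}.

The proof does not use \eqref{eq:CR}. It starts from an identity which writes a squared increment of the maximum function as a linear combination of translates of this function. We then split the fields into fine and coarse scales. Averaging over the fine scales smooths the maximum, and Taylor's formula produces the expansion. The white noise decomposition that we use is familiar from Gaussian multiplicative chaos \cite{RV}, and summing conditionally centered terms scale by scale is in the spirit of stochastic sewing \cite{Le,MP}. The cancellation by weights is a form of Richardson extrapolation, as in the multi-scale estimator of \cite{Zhang}.

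Section~\ref{sec:prelim} introduces the decomposition by scales, the limiting functionals and the graph. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} concludes. In the Supplementary material, Sections~\ref{sec:A} and~\ref{sec:B} construct the local times and the energy, and Section~\ref{sec:C} contains three technical lemmas.

\section{Preliminaries}\label{sec:prelim}

We fix $H\in(0,1)$, $m\ge1$ and a vector of shifts $z\in\R^m$, and we set $J=\lfloor1/H\rfloor$. The coordinates of $\W=(W^{(1)},\dots,W^{(m)})$ are independent centered Gaussian fields with
\[
W^{(i)}(0)=0,\qquad \E[(W^{(i)}(y)-W^{(i)}(x))^2]=|y-x|^{2H}.
\]
Fields with a scale parameter $\sigma$ are reduced to this case by dividing them by $\sigma$. The Poisson point process $P_N$, with intensity $N$ on $\R^2$, is independent of all Gaussian objects. For $a\in\R^m$, let $\phi(a)=\max_ia_i$ and let $\iota(a)$ be the smallest maximizing index. From now on,
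\[
W_\vee(x)=\phi(z+\W(x)).
\]
The letter $Z$ denotes an auxiliary standard Gaussian vector of $\R^m$, and $\E_Z$ denotes integration over $Z$ alone. We put $\phi_{s^2}(a)=\E_Z\phi(a+sZ)$. The $L^p$ norm of a random variable is written $\|\cdot\|_p$. Constants $C$ may change from line to line. They do not depend on $N$, on positions or on scales, and dependence on a truncation parameter is shown by a subscript.

\subsection{Decomposition of the fields by scales}

Let $b\neq0$ be a smooth radial function supported in $B(0,1/2)$, and let $\kappa=b*b$. By homogeneity, we may normalize $b$ so that
\begin{equation}\label{eq:kappa}
\int_0^\infty\{\kappa(0)-\kappa(x/t)\}\,t^{2H-1}\dd t=\tfrac12|x|^{2H}.
\end{equation}
Let $\mathbf B$ be an $\R^m$-valued white noise on $\R^2\times(0,\infty)$. The kernel $k_x(u,t)=t^{H-3/2}b((x-u)/t)$ vanishes outside the cone $\Gamma_x=\{(u,t):|u-x|<t/2\}$. Our main theorem only involves the joint law of $\W$ and $P_N$, so by \eqref{eq:kappa} we may assume that $\W(x)=\int(k_x-k_0)\dd\mathbf B$. For $r>0$, set
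\[
\X_r(x)=\int_{\{t\le r\}}k_x\dd\mathbf B,\qquad \Y_r=\W-\X_r,\qquad
\Y_r^\circ(x)=\Y_r(x)-\Y_r(0)=\int_{\{t>r\}}(k_x-k_0)\dd\mathbf B .
\]
Let $\G_r$ be the $\sigma$-field generated by the noise in $\{t>r\}$. Let $\F_r$ be generated by $\G_r$, by the noise in $\Gamma_0$ and by $P_N$. Both decrease as $r$ increases. We use four elementary facts.

\medskip\noindent\textbf{(F1)} The field $\X_r$ is stationary, and its covariance vanishes at distances at least $r$. Its coordinates have variance $s_r^2=\kappa(0)r^{2H}/(2H)$. The family $(\X_r(x))_{|x|\ge r}$ is independent of $\F_r$.

\medskip\noindent\textbf{(F2)} The field $\Y_r$ is smooth and $\F_r$-measurable, and $\Y_r^\circ$ is $\G_r$-measurable. For $n\ge1$, the field $\nabla^n\Y_r$ is stationary and $\|\nabla^n\Y_r(x)\|_p=C_{n,p}r^{H-n}$.

\medskip\noindent\textbf{(F3)} Say that a random variable is \emph{$r$-carried} by $A\subset\R^2$ if it is measurable with respect to $\F_r$ and the noise in $\bigcup_{x\in A}\Gamma_x$. Two variables which are $r$-carried by sets at distance at least $r$ are independent given $\F_r$, since the corresponding cones are disjoint below height $r$. Put $\C_r=\{x\in\C:|x|\ge2r\}$. If each $\xi(x)$ is $r$-carried by $B(x,r)$, then for every Borel set $A\subset\C$,
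\begin{equation}\label{eq:orth}
\left\|\int_A\xi(x)\dd x-\int_{A\cap\C_r}\E[\xi(x)\mid\F_r]\dd x\right\|_2^2\le Cr^2\int_A\E[\xi(x)^2]\dd x .
\end{equation}
Indeed, the variables $\xi(x)-\E[\xi(x)\mid\F_r]$ are orthogonal at distances at least $3r$, and $\C\setminus\C_r$ has area at most $4\pi r^2$.

\medskip\noindent\textbf{(F4)} For $h\in\R^2$, define
\begin{gather*}
p_{i,r}(x)=\partial_i\phi_{s_r^2}(z+\Y_r(x)),\qquad
\omega_{i,r}(x)=|\nabla Y^{(i)}_r(x)|^2-\E|\nabla Y^{(i)}_r(x)|^2,\\
q_r(x,h)=\sum_{i=1}^mp_{i,r}(x)\left\{(h\cdot\nabla Y^{(i)}_r(x))^2-\E[(h\cdot\nabla Y^{(i)}_r(x))^2]\right\}.
\end{gather*}
For $r\le|x|$, we have $p_{i,r}(x)=\PP(\iota(z+\W(x))=i\mid\F_r)$. Let $M_r$ be any of the quantities $\partial^\alpha\phi_{s_r^2}(z+\Y_r(x))$, $\omega_{i,r}(x)$, $p_{i,r}(x)\omega_{i,r}(x)$ and $q_r(x,h)$. Then
\[
\E[M_r\mid\F_{r'}]=M_{r'},\qquad 0<r\le r'\le|x|.
\]
The reason is that $\Y_r-\Y_{r'}=\X_{r'}-\X_r$ is smooth and stationary, so that its value at $x$, its gradient at $x$ and $\F_{r'}$ are mutually independent.

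\medskip
We write $X_N\Rrightarrow\mathcal N(0,s^2)$ if, for every $u\in\R$ and every integrable $\sigma(\mathbf B)$-measurable variable $\Xi$,
\begin{equation}\label{eq:stable}
\E[X_N^2]\to s^2\qquad\text{and}\qquad \E[\Xi\,e^{\mathrm iuX_N}]\to\E[\Xi]\,e^{-s^2u^2/2}.
\end{equation}
This is stable convergence to a Gaussian variable independent of the fields, together with convergence of the second moments.

\subsection{Local times of the interfaces and renormalized energy}

All the local times that we need are derivatives of the random convex function
\[
\Phi(z)=\int_\C\phi(z+\W(x))\dd x,
\]
which we approximate by $\Phi_r(z)=\int_{\C_r}\phi_{s_r^2}(z+\Y_r(x))\dd x$. The following result is proved in Section~\ref{sec:A}.

\begin{proposition}[Local times and their derivatives]\label{prop:LT}
The map $\Phi:\R^m\to L^2$ is of class $C^{J+1}$. If $|\alpha|=j+1$ with $1\le j\le J$, then
\begin{equation}\label{eq:LTrate}
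\|\partial^\alpha\Phi(z)-\partial^\alpha\Phi_r(z)\|_2\le Cr^{1-jH+H/4},
\end{equation}
and
\begin{equation}\label{eq:LTmoll}
\partial^\alpha\Phi(z)=\lim_{s\downarrow0}\int_\C\partial^\alpha\phi_{s^2}(z+\W(x))\dd x\quad\text{in }L^2.
\end{equation}
\end{proposition}

For $i\ne k$, the distribution $-\partial_i\partial_k\phi$ is the Dirac mass at $a_i-a_k=0$, restricted to the set where these two coordinates are the largest. Thus $L_{ik}=-\partial_i\partial_k\Phi(z)$ is the local time of the interface between the fields $i$ and $k$. When $m=2$, $\partial_1^2\phi_{s^2}(a)$ is the density of $\mathcal N(0,2s^2)$ at $a_1-a_2$. In that case \eqref{eq:LTmoll} gives
\begin{equation}\label{eq:LT2}
\partial_1^{n+2}\Phi(z)=L^{(n)}(z_1-z_2),\qquad 0\le n\le J-1,
\end{equation}
where $L$ is the local time in \eqref{eq:CR} and $L^{(n)}$ is its $n$-th mean-square derivative with respect to the level.

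The second functional is built from
\[
\cR_r=\sum_{i=1}^m\int_{\C_r}p_{i,r}(x)\,\omega_{i,r}(x)\dd x .
\]
With $(\mathbf e_1,\mathbf e_2)$ the canonical basis, let $\nabla_tf(x)$ be the vector with coordinates $\{f(x+t\mathbf e_k/2)-f(x-t\mathbf e_k/2)\}/t$, $k=1,2$. The next result is proved in Section~\ref{sec:B}.

\begin{proposition}[Renormalized energy]\label{prop:R}
\leavevmode
\begin{enumerate}[(i)]
\item If $H<1/2$, then $\|\cR_r\|_2\le Cr^{2H-1}$.
\item If $H=1/2$, then $\cR_r/\sqrt{\log(1/r)}\Rrightarrow\mathcal N(0,\pi)$ as $r\downarrow0$.
\item If $H>1/2$, then $\cR_r$ has a limit $\cR$ in $L^2$ as $r\downarrow0$, and
\begin{equation}\label{eq:Rdef}
\cR=\lim_{t\downarrow0}\sum_{i=1}^m\int_\C\one_{\{\iota(z+\W(x))=i\}}\left\{|\nabla_tW^{(i)}(x)|^2-2t^{2H-2}\right\}\dd x\quad\text{in }L^2.
\end{equation}
Moreover, $\cR$ is not a function of the differences $W^{(i)}-W^{(k)}$. In particular, it is not a.s.\ constant.
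\end{enumerate}
\end{proposition}

For $m=1$, $\cR$ is the usual Rosenblatt-type element of the second Wiener chaos.

\subsection{Poisson--Delaunay graph}

Each edge of the Delaunay triangulation of $P_N$ is written $e=(x_e,y_e)$, with $x_e$ before $y_e$ in the lexicographic order, and its length is denoted by $\ell_e$. As in \cite{CRb}, $E_N$ is the set of edges with $x_e\in\C$. At unit intensity there are on average three edges per unit area \cite[Theorem 10.2.9]{SW}, and the length $D$ of the typical edge has a density. We set
\[
\delta=N^{-1/2},\qquad Q_k=\delta(k+[0,1)^2),\quad k\in\mathbb Z^2,
\]
and we let $\mathcal I_N$ be the set of indices $k$ such that $Q_k$ meets $\C$. The properties of the graph that we use are gathered in Lemma~\ref{lem:Del}.

\section{Main results}\label{sec:main}

Fix a measurable weight $w:(0,\infty)\to\R$ such that $|w(d)|\le C(1+d)^p$ for some $p$, and $\E[w(D)^2]>0$. For an edge $e$, put
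\[
w_e=w(\ell_e/\delta),\qquad
\mathbf U_e=\frac{\W(y_e)-\W(x_e)}{\ell_e^H},\qquad
g_e=\frac{(W_\vee(y_e)-W_\vee(x_e))^2}{\ell_e^{2H}}-1 .
\]
Note that $|g_e|\le1+|\mathbf U_e|^2$. We study
\[
S_N=\sum_{e\in E_N}w_eg_e ,
\]
which is the sum of the introduction when $w=1$ and $z=0$. The constants in its expansion are
\[
c_j=3\,\E[w(D)D^{jH}],\quad 1\le j\le J,\qquad c_*=\tfrac32\,\E[w(D)D^{2-2H}].
\]

We begin by linearizing the squared increments of $\phi$. For $u\in\R^m$, define a signed measure $\nu_u$ on $\R^m$ by
\[
\int f\dd\nu_u=2\sum_\pm\int_0^\infty\left\{f\left(\mp\tfrac u2+(\pm u-\rho)_+\right)-f\left(\mp\tfrac u2\right)\right\}\dd\rho ,
\]
where $(u-\rho)_+$ has coordinates $(u_i-\rho)_+$. Then, for all $a\in\R^m$ and $\epsilon>0$,
\begin{equation}\label{eq:lin}
\epsilon^{-2}\left\{\phi\left(a+\tfrac{\epsilon u}2\right)-\phi\left(a-\tfrac{\epsilon u}2\right)\right\}^2
=\epsilon^{-1}\int\phi(a+\epsilon v)\,\nu_u(\mathrm dv).
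\end{equation}
By homogeneity, it is enough to check this for $\epsilon=1$. We use $t^2=2\sum_\pm\int_0^\infty(\pm t-\rho)_+\dd\rho$ and, for $a'\in\R^m$,
\[
(\phi(a'+u)-\phi(a')-\rho)_+=\max\{\phi(a'),\phi(a'+u)-\rho\}-\phi(a')=\phi(a'+(u-\rho)_+)-\phi(a').
\]
Applying the last identity to $(a',u)=(a-u/2,u)$ and $(a+u/2,-u)$ gives \eqref{eq:lin}. The measure $\nu_u$ is supported in $\{|v|\le|u|/2\}$ and has total variation at most $8|u|$. It satisfies
\begin{equation}\label{eq:nu}
\nu_{-u}=\nu_u,\qquad\nu_u(\R^m)=0,\qquad\int v_i\,\nu_u(\mathrm dv)=u_i^2 .
\end{equation}

Let $\nu=\E_Z\nu_Z$, and let $\mathsf N$ be the standard Gaussian distribution function. Define homogeneous polynomials $\Pi_n$ of degree $n$ on $\R^m$ by
\begin{align}
\sum_{n\ge0}\Pi_n(\xi)&=e^{-|\xi|^2/8}\int e^{\xi\cdot v}\,\nu(\mathrm dv)\label{eq:Pi}\\
&=4\int_0^\infty\left[\prod_{i=1}^m\left\{\mathsf N\left(\tfrac{\xi_i}2+\rho\right)+e^{-\rho\xi_i}\,\mathsf N\left(\tfrac{\xi_i}2-\rho\right)\right\}-1\right]\dd\rho .\notag
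\end{align}
By \eqref{eq:nu}, $\Pi_0=0$ and $\Pi_1(\xi)=\sum_i\xi_i$. The local-time terms of the expansion are
\[
\Lambda_j=\Pi_{j+1}(\partial)\Phi(z),\qquad1\le j\le J .
\]
For instance, $\Lambda_1=-\frac4{3\sqrt\pi}\sum_{i<k}L_{ik}$, as we check in Section~\ref{sec:two}.

We now cut the sum at the scale $r=K\delta$, where $K\ge1$. The two pieces $\E[S_N\mid\F_r]$ and $S_N-\E[S_N\mid\F_r]$ are described by the following propositions.

\begin{proposition}[Expansion of the coarse contribution]\label{prop:coarse}
Let $r=K\delta$ and
\[
A_{N,K}=\E[S_N\mid\F_r]-\sum_{j=1}^Jc_jN^{1-jH/2}\Lambda_j-c_*N^H\cR_r .
\]
There exist $C,\gamma>0$ such that $\limsup_{N\to\infty}N^{-1/2}\|A_{N,K}\|_2\le CK^{-\gamma}$ for all $K\ge1$.
\end{proposition}

\begin{proposition}[Gaussian limit of the fine contribution]\label{prop:fine}
Let $r=K\delta$ and
\[
T_{N,K}=S_N-\E[S_N\mid\F_r]-c_*N^H(\cR-\cR_r)\one_{\{H>1/2\}} .
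\]
For every $K\ge1$, we have $N^{-1/2}T_{N,K}\Rrightarrow\mathcal N(0,\varsigma_K^2)$, where $\varsigma_K\ge0$ depends neither on $m$ nor on $z$.
\end{proposition}

Together with Proposition~\ref{prop:R}, they lead to our main theorem.

\begin{theorem}[Expansion for the pointwise maximum]\label{thm:main}
Let $H\in(0,1)$, $m\ge1$ and $z\in\R^m$. Define $\cZ_N$ by
\[
S_N=\sum_{j=1}^{\lfloor1/H\rfloor}c_j\,N^{1-jH/2}\Lambda_j+c_*\,N^H\cR\,\one_{\{H>1/2\}}+\cZ_N .
\]
\begin{enumerate}[(i)]
\item If $H\ne1/2$, or if $c_*=0$, then $N^{-1/2}\cZ_N\Rrightarrow\mathcal N(0,\varsigma^2)$, where $\varsigma\in(0,\infty)$ depends only on $H$ and $w$.
\item If $H=1/2$, then $(N\log N)^{-1/2}\cZ_N\Rrightarrow\mathcal N(0,\pi c_*^2/2)$.
\end{enumerate}
\end{theorem}

Since $\varsigma$ does not depend on $m$, taking a maximum leaves the Gaussian fluctuations of a single field unchanged. The threshold $2/3$ comes from comparing the orders $N^{1-H/2}$ and $N^H$. The threshold $1/3$ comes from comparing $N^{1-3H/2}$ and $N^{1/2}$, because $\Lambda_2$ vanishes for two fields. The precise statement in the setting of \cite{CRb} is as follows, with the convention that $V_{2,N}=0$ when $E_N$ is empty.

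\begin{corollary}[Two fields: exact range and exact rate]\label{cor:two}
Let $m=2$, $z=0$ and $w=1$. Then $\Lambda_j=0$ for even $j$, and
\begin{equation}\label{eq:Lambda2}
\Lambda_{2k+1}=-\frac4{\sqrt\pi}\,\frac{(-1/4)^k}{k!\,(2k+1)(2k+3)}\,L^{(2k)}(0),\qquad 2k+1\le J.
\end{equation}
Set $c_{V_2}=-4\E[D^H]/(3\sqrt\pi)$ and
\[
\Delta_N=\frac{\sqrt3}3N^{-(1-H)/2}V_{2,N}-c_{V_2}L(0).
\]
Let $G$ be a standard Gaussian variable independent of the fields. Then
\[
\begin{array}{lrcll}
0<H<\frac13:&N^H\Delta_N&\to&\frac{\E[D^{3H}]}{15\sqrt\pi}L''(0)&\text{in }L^2,\\[2mm]
H=\frac13:&N^{1/3}\Delta_N&\to&\frac{\E[D]}{15\sqrt\pi}L''(0)+\frac\varsigma3G&\text{stably},\\[2mm]
\frac13<H<\frac12:&N^{(1-H)/2}\Delta_N&\to&\frac\varsigma3G&\text{stably},\\[2mm]
H=\frac12:&N^{1/4}(\log N)^{-1/2}\Delta_N&\to&\sqrt{\pi/8}\,\E[D]\,G&\text{stably},\\[2mm]
\frac12<H<1:&N^{1-3H/2}\Delta_N&\to&\frac12\E[D^{2-2H}]\,\cR&\text{in }L^2 .
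\end{array}
\]
In each case the second moments converge and the limit is not zero. Hence \eqref{eq:CR} holds for $H<2/3$, and it fails for $H\ge2/3$, even in probability.
\end{corollary}

Finally, consider the Brown--Resnick random field \cite{KSH}
\[
\eta(x)=\max_{i\ge1}\tau_i^{-1}\exp\left\{\sigma W^{(i)}(x)-\tfrac12\sigma^2|x|^{2H}\right\}.
\]
Here $\sigma>0$, the $W^{(i)}$ are independent copies of $W^{(1)}$, and $\tau_1<\tau_2<\cdots$ are the points of an independent unit-rate Poisson process on $(0,\infty)$.

\begin{corollary}[Brown--Resnick random fields]\label{cor:BR}
Let $H\in(0,1)$, and compute $S_N$ from $\sigma^{-1}\log\eta$ instead of $W_\vee$. There exist random variables $\Lambda_j$ and $\cR$, not depending on $w$, for which the convergences of Theorem~\ref{thm:main} hold in distribution, with the same variances. In particular, if $\E[w(D)]=1$ and $c_1=\dots=c_J=c_*=0$, then
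\[
\widehat\sigma_N^2=\frac{\sum_{e\in E_N}w_e\,\ell_e^{-2H}\{\log\eta(y_e)-\log\eta(x_e)\}^2}{\sum_{e\in E_N}w_e}
\]
satisfies $\sqrt N(\widehat\sigma_N^2/\sigma^2-1)\to\mathcal N(0,\varsigma^2/9)$ in distribution.
\end{corollary}

Such a weight exists for every $H$. Distinct powers of $D$ are linearly independent in $L^2$, so one can take for $w(d)$ a linear combination of $1,d^H,\dots,d^{JH}$ and $d^{2-2H}$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:coarse}}

Put
\[
\lambda_{j,r}(x)=\Pi_{j+1}(\partial)\phi_{s_r^2}(z+\Y_r(x)),\qquad \beta=\min\{(J+1)H,\,2-H\}\in(1,2).
\]
By Lemma~\ref{lem:max}(i), $|\lambda_{j,r}|\le Cr^{-jH}$. The main estimate concerns one edge, and is proved at the end of this subsection.

\begin{lemma}[Expansion for one edge]\label{lem:edge}
Let $e=(x,y)$ be a deterministic pair of points with $\ell=|y-x|>0$, and let $|x|\ge2r$. Then
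\[
\xi_{e,r}=\E[g_e\mid\F_r]-\sum_{j=1}^J\ell^{jH}\lambda_{j,r}(x)-\ell^{-2H}q_r(x,y-x)
\]
satisfies $\|\xi_{e,r}\|_2\le C\{(\ell/r)^\beta+(\ell/r)^2\}$.
\end{lemma}

Let $r=K\delta$. By Lemma~\ref{lem:Del}(i), the edges with $x_e\notin\C_r$ contribute at most $C_K$ to $\|\E[S_N\mid\F_r]\|_2$. The sums below are therefore restricted to $x_e\in\C_r$.

\paragraph{Step 1: summation of the remainders.}
We first work conditionally on $P_N$. For $t\ge0$, set $t'=\max\{r,\min(t,|x_e|/2)\}$. By (F4), $\E[\xi_{e,r}\mid\F_{t'}]=\xi_{e,t'}$. Since $t'\le t$ or $t'=r$, Lemma~\ref{lem:edge} gives
\[
\|\E[\xi_{e,r}\mid\F_t]\|_2\le\|\xi_{e,t'}\|_2\le C(1+\ell_e/\delta)^2\left\{(K+t/\delta)^{-\beta}+(1+|x_e|/\delta)^{-\beta}\right\}.
\]
Given two edges $e,e'$, take for $t$ the distance between $\{x_e,y_e\}$ and $\{x_{e'},y_{e'}\}$. By (F3), the product $\xi_{e,r}\xi_{e',r}$ has the same mean as $\E[\xi_{e,r}\mid\F_t]\,\E[\xi_{e',r}\mid\F_t]$. Moreover, if $x_e\in Q_k$ and $x_{e'}\in Q_{k'}$, then
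\begin{equation}\label{eq:dist}
K+|k-k'|\le C(K+t/\delta)(1+\ell_e/\delta)(1+\ell_{e'}/\delta).
\end{equation}
We apply the Cauchy--Schwarz inequality, sum over the edges and integrate over $P_N$. The weights and the powers of $1+\ell_e/\delta$ and $1+\ell_{e'}/\delta$ are absorbed by Lemma~\ref{lem:Del}(i). With $a_k=(K+|k|)^{-\beta}$ and $b_k=(1+|k|)^{-\beta}$, we obtain
\begin{equation}\label{eq:step1}
\Big\|\sum_ew_e\xi_{e,r}\Big\|_2^2\le C\sum_{k,k'\in\mathcal I_N}(a_{k-k'}+b_k)(a_{k-k'}+b_{k'})\le C\left(NK^{2-2\beta}+N^{2-\beta}\right),
\end{equation}
because $1<\beta<2$.

\paragraph{Step 2: averaging over the graph.}
We apply Lemma~\ref{lem:Del}(ii) conditionally on $\mathbf B$. For $1\le j\le J$, it gives
\[
\Big\|\sum_ew_e\ell_e^{jH}\lambda_{j,r}(x_e)-c_jN^{1-jH/2}\,\Pi_{j+1}(\partial)\Phi_r(z)\Big\|_2^2\le CNK^{-2jH}.
\]
By \eqref{eq:LTrate}, replacing $\Pi_{j+1}(\partial)\Phi_r(z)$ by $\Lambda_j$ produces an error with norm at most $C_KN^{1/2-H/8}$. Next, $q_r(x,\cdot)$ is a quadratic form whose coefficients have norms at most $Cr^{2H-2}$, and whose mean over the unit circle is $\frac12\sum_ip_{i,r}(x)\omega_{i,r}(x)$. As $N\delta^{2-2H}=N^H$, the same lemma gives
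\[
\Big\|\sum_ew_e\ell_e^{-2H}q_r(x_e,y_e-x_e)-c_*N^H\cR_r\Big\|_2^2\le CNK^{4H-4}.
\]
These bounds and \eqref{eq:step1} prove the proposition, with $\gamma=\min\{\beta-1,H,2-2H\}$.\qed

\begin{proof}[Proof of Lemma \ref{lem:edge}]
In this proof, $O(\cdot)$ refers to the $L^2$ norm. Set $\varrho=\ell/r$, $\epsilon=\ell^H$, $s=s_r$ and
\[
a=z+\Y_r(x),\qquad\mu=\epsilon^{-1}(\Y_r(y)-\Y_r(x)),\qquad\bar a=a+\epsilon\mu/2 .
\]
Then $\epsilon/s=C\varrho^H$, and by (F2) the coordinates of $\mu$ have variance $\theta^2\le C\varrho^{2-2H}$. Choose $\varrho_0\in(0,1]$ such that $\epsilon\le s$ and $\theta^2\le1/2$ whenever $\varrho\le\varrho_0$. The terms defining $\xi_{e,r}$ are $O(1)$, $O(\varrho^{jH})$ and $O(\varrho^{2-2H})$. For $\varrho>\varrho_0$ they are all $O(\varrho^2)$, so we assume that $\varrho\le\varrho_0$. In particular, $|y|\ge r$.

\medskip\noindent\textbf{Step 1: integration over the fine scales.}
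By (F1), the vectors $\epsilon^{-1}(\X_r(y)-\X_r(x))$ and $(\X_r(x)+\X_r(y))/2$ and the $\sigma$-field $\F_r$ are mutually independent. The coordinates of the first vector have variance $1-\theta^2$. Those of the second have variance
\[
\tau^2=\tilde s^2-\epsilon^2/4\ge3s^2/4,\qquad\text{where }\tilde s^2=s^2+\epsilon^2\theta^2/4 .
\]
Hence, by \eqref{eq:lin},
\[
\E[g_e\mid\F_r]+1=\E_ZF\big(\mu+\sqrt{1-\theta^2}\,Z\big),\qquad
F(u)=\epsilon^{-1}\int\phi_{\tau^2}(\bar a+\epsilon v)\,\nu_u(\mathrm dv).
\]

\medskip\noindent\textbf{Step 2: the energy term.}
By Taylor's formula, \eqref{eq:nu} and Lemma~\ref{lem:max}(i),
\[
F(u)=\sum_i\partial_i\phi_{\tau^2}(\bar a)\,u_i^2+F_1(u),\qquad F_1(-u)=F_1(u),\qquad|F_1(u)|\le C\varrho^H|u|^3 .
\]
Keep $\bar a$ and $\tau$ fixed, and let $\Upsilon(u,\vartheta)=\E_ZF_1(u+\sqrt\vartheta Z)$ for $\vartheta\in[1/2,1]$. Differentiating the Gaussian density gives $|\nabla_u^2\Upsilon|+|\partial_\vartheta\Upsilon|\le C\varrho^H(1+|u|^3)$. Since $F_1$ is even, $\nabla_u\Upsilon(0,\vartheta)=0$. Thus
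\[
|\Upsilon(\mu,1-\theta^2)-\Upsilon(0,1)|\le C\varrho^H(|\mu|^2+\theta^2)(1+|\mu|^3)=O(\varrho^{2-H}),
\]
and
\[
\E[g_e\mid\F_r]+1=\E_ZF(Z)+\sum_i\partial_i\phi_{\tau^2}(\bar a)(\mu_i^2-\theta^2)+O(\varrho^{2-H}).
\]
The heat equation $\partial_\vartheta\phi_\vartheta=\frac12\Delta\phi_\vartheta$ and Lemma~\ref{lem:max}(i) show that $|\partial_i\phi_{\tau^2}(\bar a)-p_{i,r}(x)|\le C\varrho^H(1+|\mu|)$. By (F2), $\|\mu_i-\epsilon^{-1}(y-x)\cdot\nabla Y_r^{(i)}(x)\|_4\le C\varrho^{2-H}$. It follows that
\begin{equation}\label{eq:edge2}
\E[g_e\mid\F_r]+1=\E_ZF(Z)+\ell^{-2H}q_r(x,y-x)+O(\varrho^{2-H}).
\end{equation}

\medskip\noindent\textbf{Step 3: the local-time terms.}
We have $\E_ZF(Z)=\chi(\epsilon)/\epsilon$, where
\[
\chi(t)=\int\phi_{\tilde s^2-t^2/4}(\bar a+tv)\,\nu(\mathrm dv),\qquad0\le t\le\epsilon .
\]
By the heat equation, differentiation in $t$ acts on the integrand as $v\cdot\nabla-\frac t4\Delta$. This is how it acts on $\exp(tv\cdot\xi-t^2|\xi|^2/8)$, with $\xi$ in place of $\nabla$. Comparing with \eqref{eq:Pi}, we get $\chi^{(n)}(0)=n!\,\Pi_n(\partial)\phi_{\tilde s^2}(\bar a)$.

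For $n\ge1$, the $n$-th derivative of the integrand is a finite sum of terms $t^k\partial^\alpha\phi_{\tilde s^2-t^2/4}(\bar a+tv)$ with $|\alpha|=n+k$, multiplied by polynomials in $v$. As $t\le s$, Lemma~\ref{lem:max}(i) gives $|\chi^{(n)}(t)|\le Cs^{1-n}$. Since $\Pi_0=0$ and $\Pi_1(\partial)\phi_{\tilde s^2}=1$, Taylor's formula yields
\[
\E_ZF(Z)=1+\sum_{j=1}^J\epsilon^j\,\Pi_{j+1}(\partial)\phi_{\tilde s^2}(\bar a)+O(\varrho^{(J+1)H}).
\]
Replacing $(\tilde s^2,\bar a)$ by $(s^2,a)$ changes the $j$-th term by at most
\[
C(\epsilon/s)^j\left(\epsilon|\mu|/s+\epsilon^2\theta^2/s^2\right)=O(\varrho^{1+H}).
\]
Because $1+H\ge(J+1)H\ge\beta$, the lemma follows from \eqref{eq:edge2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fine}}

In each square $Q_k$, we replace the maximum by the single field which is the largest at an intermediate scale $\bar r=\sqrt\delta$. We then approximate the resulting sum by one with a finite range of dependence. Fix $K$ and two truncation levels $n,M\ge1$, and take $N$ so large that $\bar r\ge(K+n+2M+2)\delta$.

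\paragraph{Step 1: replacement of the maximum by a single field.}
Let $\mathcal K=\{k:Q_k\subset\C_{(K+n)\delta}\}$, so that $|\mathcal I_N\setminus\mathcal K|=O(\sqrt N)$. For $k\in\mathcal K$, set
\[
i_k=\iota(z+\Y^\circ_{\bar r}(\delta k)),\qquad
\pi_k=\sup_{|y-\delta k|\le\bar r}\PP\big(\iota(z+\W(y))\ne i_k\big).
\]
The index $i_k$ is $\G_{\bar r}$-measurable. For $x\in Q_k$, let $f_i(x)=\one_{\{i=i_k\}}$. If $k\in\mathcal I_N\setminus\mathcal K$, set $\pi_k=1$ and $f_i=0$ on $Q_k$. Lemma~\ref{lem:max}(ii) gives $\pi_k\le C(\bar r/|\delta k|)^{H/2}$ when $k\in\mathcal K$ and $|\delta k|\ge2\bar r$. Therefore
\begin{equation}\label{eq:pi}
\sum_{k\in\mathcal I_N}\pi_k^{1/2}=o(N).
\end{equation}

For $e\in E_N$ with $x_e\in Q_k$, let
\[
d_e=g_e-\one_{\{\ell_e\le n\delta\}}\sum_if_i(x_e)\{(U_e^{(i)})^2-1\}.
\]
We have $|d_e|\le2(1+|\mathbf U_e|^2)$. Moreover, $d_e=0$ if $k\in\mathcal K$, $\ell_e\le n\delta$ and $i_k$ is the maximizing index at both endpoints. Thus
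\[
\E[d_e^2\mid P_N]\le C(\pi_k^{1/2}+n^{-1})(1+\ell_e/\delta).
\]
By (F3), the variables $d_e-\E[d_e\mid\F_r]$ and $d_{e'}-\E[d_{e'}\mid\F_r]$ are orthogonal given $P_N$, unless the distance $t$ in \eqref{eq:dist} is smaller than $r$. The indicator of this event is at most $C_K(1+|k-k'|)^{-3}(1+\ell_e/\delta)^3(1+\ell_{e'}/\delta)^3$. By Lemma~\ref{lem:Del}(i),
\begin{equation}\label{eq:de}
\Big\|\sum_{e\in E_N}w_e\big(d_e-\E[d_e\mid\F_r]\big)\Big\|_2^2\le C_K\sum_{k\in\mathcal I_N}(\pi_k^{1/2}+n^{-1}).
\end{equation}

When $H>1/2$, we make the same replacement in $\cR-\cR_r$. For $t\le r$, let
\[
I_t=\int_{\C_t}\sum_i(p_{i,t}-f_i)\,\omega_{i,t}\dd x=\cR_t-\sum_{k\in\mathcal K}\int_{Q_k}\omega_{i_k,t}\dd x .
\]
For $x\in Q_k\cap\C_t$, we have $\E|p_{i,t}(x)-f_i(x)|^4\le\pi_k$. The integrand therefore has second moment at most $Ct^{4H-4}\pi_k^{1/2}$. By (F4), \eqref{eq:orth} and \eqref{eq:pi}, $\|I_{t/2}-I_t\|_2\le o(1)\,t^{2H-1}$, uniformly in $t\le r$. Summing over $t=r,r/2,r/4,\dots$ gives
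\begin{equation}\label{eq:It}
N^H\Big\|\lim_{t\downarrow0}I_t-I_r\Big\|_2=o(N^Hr^{2H-1})=o(\sqrt N).
\end{equation}

For $k\in\mathbb Z^2$ and $1\le i\le m$, define
\[
\zeta_k^i=\sum_{e:\,x_e\in Q_k,\ \ell_e\le n\delta}w_e\left\{(U_e^{(i)})^2-\E[(U_e^{(i)})^2\mid\G_r,P_N]\right\}
-c_*N^H\one_{\{H>1/2\}}\lim_{t\downarrow0}\int_{Q_k}(\omega_{i,t}-\omega_{i,r})\dd x .
\]
The limit exists in $L^2$, by \eqref{eq:orth} and stationarity. For $k\in\mathcal K$, the edges in this sum have both endpoints outside $B(0,r)$, so that the conditioning may be replaced by $\F_r$. From \eqref{eq:pi}, \eqref{eq:de} and \eqref{eq:It}, we conclude that
\begin{equation}\label{eq:fine1}
\limsup_{N\to\infty}N^{-1}\Big\|T_{N,K}-\sum_{k\in\mathcal K}\zeta_k^{i_k}\Big\|_2^2\le C_K/n .
\end{equation}

\paragraph{Step 2: reduction to a finite range of dependence.}
The family $(\zeta_k^i)$ is stationary in $k$. By scaling, its law does not depend on $N$. It has finite third moments, by Lemma~\ref{lem:Del}(i) and because the limit in its definition lies in the second Wiener chaos. Furthermore, $\zeta_k^i$ is centered given $(\G_r,P_N)$, and it is measurable with respect to $\G_r$, $P_N$ and the noise in $B(\delta k,(K+n+2)\delta)\times(0,r]$.

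Let $\zeta_k^{i,M}$ be the conditional expectation of $\zeta_k^i$ given $P_N\cap B(\delta k,M\delta)$ and the noise in $B(\delta k,M\delta)\times(0,M\delta]$. This operation integrates out independent variables, so it preserves the last two properties. Since $i_k$ is $\G_r$-measurable, the variables $\zeta_k^{i_k}-\zeta_k^{i_k,M}$ are orthogonal for indices at distance more than $2(K+n+2)$. Hence
\begin{equation}\label{eq:fine2}
N^{-1}\Big\|\sum_{k\in\mathcal K}(\zeta_k^{i_k}-\zeta_k^{i_k,M})\Big\|_2^2\le C_{K,n}\|\zeta_0^1-\zeta_0^{1,M}\|_2^2 .
\end{equation}
The right-hand side does not depend on $N$. It tends to zero as $M\to\infty$, by the martingale convergence theorem.

\paragraph{Step 3: conditional central limit theorem.}
Let $X_N=N^{-1/2}\sum_{k\in\mathcal K}\zeta_k^{i_k,M}$. The family $(\zeta_k^{i,M})$ is independent of $\G_{\bar r}$. Given $\G_{\bar r}$, the summands are thus centered and $2M$-dependent, with uniformly bounded third moments. The conditional variance of $X_N$ differs from $N^{-1}\sum_{k,k'\in\mathcal K}\E[\zeta_k^{1,M}\zeta_{k'}^{1,M}]$ by at most
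\[
\frac{C_{K,n}}N\sum_{k,k'\in\mathcal K,\ |k-k'|\le2M}\one_{\{i_k\ne i_{k'}\}} .
\]
Each indicator has mean at most $\pi_k+\pi_{k'}$. By \eqref{eq:pi}, $\E[X_N^2\mid\G_{\bar r}]$ converges in $L^1$ to
\[
s^2=\sum_{k\in\mathbb Z^2}\E[\zeta_0^{1,M}\zeta_k^{1,M}],
\]
a number which involves neither $m$ nor $z$.

We now use a bound of Chen and Shao \cite[Theorem 2.6]{CS}. If a finite family of centered variables $\xi_k$, indexed by points of $\mathbb Z^2$, is $2M$-dependent and its sum has variance one, then the Kolmogorov distance between this sum and $\mathcal N(0,1)$ is at most $C_M\sum_k\E|\xi_k|^3$. Applied given $\G_{\bar r}$, this shows that
\[
\E[e^{\mathrm iuX_N}\mid\G_{\bar r}]\to e^{-s^2u^2/2}\quad\text{in }L^1
\]
when $s>0$. When $s=0$, the same convergence is immediate. As $\G_{\bar r}$ increases to $\sigma(\mathbf B)$, we get $X_N\Rrightarrow\mathcal N(0,s^2)$. Choosing $n$ and then $M$ large in \eqref{eq:fine1} and \eqref{eq:fine2}, we conclude by Lemma~\ref{lem:approx}.\qed

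\subsection{Proof of Theorem \ref{thm:main}}

With $r=K\delta$, we have
\[
\cZ_N=T_{N,K}+A_{N,K}+c_*N^H\cR_r\one_{\{H\le1/2\}} .
\]
For (ii), take $K=1$. The first two terms are $O(\sqrt N)$ in $L^2$, and Proposition~\ref{prop:R}(ii) applies with $\log(1/r)=\frac12\log N$.

In case (i), the last term either vanishes or has norm at most $C\sqrt NK^{2H-1}$ with $H<1/2$. Letting $K\to\infty$ and using Propositions~\ref{prop:coarse} and~\ref{prop:fine} with Lemma~\ref{lem:approx}, we obtain the stated convergence with $\varsigma=\lim_K\varsigma_K$. This constant depends neither on $m$ nor on $z$.

To show that $\varsigma>0$, we may therefore take $m=1$. Then all the $\Lambda_j$ vanish, and
\[
\cZ_N=\sum_{e\in E_N}w_e(U_e^2-1)-c_*N^H\cR\,\one_{\{H>1/2\}} .
\]
Let $t=a\delta$ with $a>0$. Call $e\in E_N$ \emph{isolated} if each of its endpoints is at distance more than $2t$ from all other points of $P_N$. Given $P_N$, the variables $\chi_e=s_t^{-2}X_t(x_e)X_t(y_e)$, for $e$ isolated, are orthonormal.

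For any edge $e'$, Wick's formula gives
\[
\E[(U_{e'}^2-1)\chi_e\mid P_N]=2s_t^{-2}\operatorname{Cov}(U_{e'},X_t(x_e))\operatorname{Cov}(U_{e'},X_t(y_e))=-2s_t^2\ell_e^{-2H}\one_{\{e'=e\}} .
\]
Indeed, the first covariance vanishes unless $x_e$ is an endpoint of $e'$, and likewise for $y_e$. In the same way, $\chi_e$ is orthogonal to every $\omega_{1,t'}(x)$, because $x$ cannot be within distance $t$ of both $x_e$ and $y_e$. Hence it is orthogonal to $\cR$. By Bessel's inequality,
\[
N^{-1}\E[\cZ_N^2]\ge4N^{-1}\,\E\Big[\sum_{e\text{ isolated}}w_e^2\,s_t^4\,\ell_e^{-4H}\Big].
\]
By stationarity and scaling, the right-hand side does not depend on $N$. It is positive for small $a$, since $\E[w(D)^2]>0$ and every edge is isolated once $a$ is small enough.\qed

\subsection{Proof of Corollary \ref{cor:two}}\label{sec:two}

\paragraph{Step 1: the coefficients.}
Since $(\partial_1+\partial_2)\Phi=1$, formula \eqref{eq:LT2} gives $\Lambda_j=\Pi_{j+1}(1,-1)L^{(j-1)}(0)$. Write $\phi(a)=\frac12(a_1+a_2)+\frac12|a_1-a_2|$, and let $A=Z_1-Z_2$, which is independent of $Z_1+Z_2$. By \eqref{eq:lin},
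\[
F(y):=\int\phi(y+v_1,v_2)\,\nu(\mathrm dv)-1=\tfrac12+\tfrac14\E\min(A^2,4y^2)-1=-\tfrac14\E(A^2-4y^2)_+ .
\]
In the sense of distributions, $F''$ is the image of $\nu$ under $v\mapsto v_2-v_1$. By \eqref{eq:Pi},
\[
\sum_n\Pi_n(t,-t)=t^2e^{-t^2/4}\int_\R e^{-ty}F(y)\dd y .
\]
The function $F$ is even. From $\E|A|^{2k+3}=2^{2k+3}(k+1)!/\sqrt\pi$, we find
\[
\int_\R y^{2k}F(y)\dd y=-\frac{4\,(k+1)!}{\sqrt\pi\,(2k+1)(2k+3)} ,
\]
that is, $\int e^{-ty}F(y)\dd y=-\frac4{3\sqrt\pi}\,{}_1F_1(2;\frac52;\frac{t^2}4)$. Kummer's transformation $e^{-x}{}_1F_1(2;\frac52;x)={}_1F_1(\frac12;\frac52;-x)$ then gives
\[
\sum_n\Pi_n(t,-t)=-\frac{4t^2}{\sqrt\pi}\sum_{k\ge0}\frac{(-t^2/4)^k}{k!\,(2k+1)(2k+3)} ,
\]
which is \eqref{eq:Lambda2}. Our value of $c_{V_2}$ agrees with that of \cite{CRb}, where it equals $-\E[D^H]\int_\R|y|\,\E(A-|y|)_+\dd y$.

For general $m$, \eqref{eq:Pi} shows that $\Pi_2(\xi)=a(\sum_i\xi_i)^2+a'\sum_{i<k}\xi_i\xi_k$, with $a$ and $a'$ independent of $m$. The case $m=2$ gives $a'=4/(3\sqrt\pi)$. This proves the formula for $\Lambda_1$ stated in Section~\ref{sec:main}.

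\paragraph{Step 2: the random normalization.}
Let $v_N=\sqrt N$ if $H\ne1/2$, and $v_N=\sqrt{N\log N}$ if $H=1/2$. We claim that
\begin{equation}\label{eq:norm}
\|\sqrt{3N}\,V_{2,N}-S_N\|_2=o(v_N).
\end{equation}
By Lemma~\ref{lem:Del}(iii), the event $\{|E_N|<N/2\}$ has exponentially small probability. On this event, both variables have second moments $O(N^2)$ given $P_N$, so it can be discarded. What remains is $\rho_NS_N$, where
\[
\rho_N=\big(\sqrt{3N/|E_N|}-1\big)\one_{\{|E_N|\ge N/2\}} .
\]
This factor is bounded, and $\|\rho_N\|_2=O(N^{-1/2})$ by Lemma~\ref{lem:Del}(ii). The variable $S_N-\cZ_N$ is independent of $P_N$ and has norm $o(N)$, so $\|\rho_N(S_N-\cZ_N)\|_2=o(\sqrt N)$. By Theorem~\ref{thm:main}, $\cZ_N^2/v_N^2$ is uniformly integrable, so $\|\rho_N\cZ_N\|_2=o(v_N)$. This proves \eqref{eq:norm}.

\paragraph{Step 3: conclusion.}
By \eqref{eq:norm} and Theorem~\ref{thm:main}, we have in $L^2$
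\[
\Delta_N=\sum_{3\le2k+1\le J}\E[D^{(2k+1)H}]N^{-kH}\Lambda_{2k+1}
+\tfrac12\E[D^{2-2H}]N^{3H/2-1}\cR\,\one_{\{H>1/2\}}+\frac{\cZ_N+o(v_N)}{3N^{1-H/2}} .
\]
The five limits, with convergence of the second moments, follow by comparing the exponents. They are not zero, because $\varsigma>0$, because $\cR$ is not constant, and because for $H\le1/3$ formula \eqref{eq:LTmoll} gives
\[
\E[L''(0)]=-(2\pi)^{-1/2}\int_\C(2|x|^{2H})^{-3/2}\dd x<0 .
\]
This completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:BR}}

Write $\sigma^{-1}\log\eta=\max_i(z_i+W^{(i)}-\psi)$, with $z_i=-\sigma^{-1}\log\tau_i$ and $\psi(x)=\sigma|x|^{2H}/2$. Let $\mathbb D=\{|x|\le2\}$. Almost surely, $\tau_i\sim i$ and, by Gaussian concentration, $\sup_{\mathbb D}W^{(i)}=O(\sqrt{\log i})$. Hence there is a smallest finite $m_*$ such that the first $m_*$ functions realize the maximum everywhere on $\mathbb D$. By Lemma~\ref{lem:Del}(i), all the edges of $E_N$ lie in $\mathbb D$ with probability tending to one.

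The laws of $W^{(i)}-\psi$ and $W^{(i)}$ on $\mathbb D$ are equivalent. To see this, fix $y$ with $|y|=3$. The function
\[
x\mapsto2\operatorname{Cov}(W^{(i)}(x),W^{(i)}(y))=|x|^{2H}+\{|y|^{2H}-|x-y|^{2H}\}
\]
belongs to the Cameron--Martin space. On $\mathbb D$, the term in braces coincides with some $f\in C_c^\infty(\R^2)$ such that $f(0)=0$. This $f$ also belongs to the Cameron--Martin space, since the spectral density is proportional to $|\xi|^{-2H-2}$ and $\int|\hat f(\xi)|^2|\xi|^{2H+2}\dd\xi<\infty$. Thus $\psi$ coincides on $\mathbb D$ with an element of that space.

Condition on $(z_i)$ and fix $m$. By \eqref{eq:LTmoll} and \eqref{eq:Rdef}, $\Lambda_j$ and $\cR$ are measurable functions of $(z_i)_{i\le m}$ and of the restriction of $\W$ to $\mathbb D$. On $\{m_*=m\}$, we define the variables of the corollary by evaluating these functions at $(W^{(i)}-\psi)_{i\le m}$. Let $\cZ_N^\eta$ be the resulting remainder, and let $v_N$ be the normalization in Theorem~\ref{thm:main}. By the equivalence of laws, there is an integrable function $\Xi_m$ of $\W$, with mean $\PP(m_*=m)$, such that
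\[
\E\big[\one_{\{m_*=m\}}e^{\mathrm iu\cZ_N^\eta/v_N}\big]=\E\big[\Xi_me^{\mathrm iu\cZ_N/v_N}\big]+o(1).
\]
We apply \eqref{eq:stable}, sum over $m$ and integrate over $(z_i)$. As the limiting variance depends neither on $m$ nor on $z$, this proves the first assertion.

Under the conditions on $w$, we have $\widehat\sigma_N^2/\sigma^2-1=\cZ_N^\eta/\sum_ew_e$. By Lemma~\ref{lem:Del}(ii), $N^{-1}\sum_ew_e\to3$ in probability, and the second assertion follows.\qed

\section{Conclusion}\label{sec:conclusion}

The squared increment sum of a maximum of fractional Brownian fields has three components. The interfaces produce a finite series of local-time terms, of orders $N^{1-jH/2}$. The long-range dependence inside the regions that they separate produces an energy term of order $N^H$ when $H>1/2$. What is left has the same Gaussian limit as for a single field. The local time is the leading term exactly for $H<2/3$, and suitable edge weights remove the first two components for every $H$.

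The dimension enters the argument through the condition $\beta>1$, which makes the remainders of Lemma~\ref{lem:edge} square summable over the plane. In higher dimension the one-edge expansion would have to be carried further. We have not treated that case, nor the statistics based on Delaunay triangles, nor the joint estimation of $\sigma$ and $H$.

\begin{thebibliography}{99}

\bibitem{BM} P.~Breuer and P.~Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.}, 13:425--441, 1983.

\bibitem{CW00} G.~Chan and A.~T.~A. Wood. Increment-based estimators of fractal dimension for two-dimensional surface data. \emph{Statist. Sinica}, 10:343--376, 2000.

\bibitem{CW04} G.~Chan and A.~T.~A. Wood. Estimation of fractal dimension for a class of non-Gaussian stationary processes and fields. \emph{Ann. Statist.}, 32:1222--1260, 2004.

\bibitem{CS} L.~H.~Y. Chen and Q.-M. Shao. Normal approximation under local dependence. \emph{Ann. Probab.}, 32:1985--2028, 2004.

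\bibitem{CRa} N.~Chenavier and C.~Y. Robert. Central limit theorems for squared increment sums of fractional Brownian fields based on a Delaunay triangulation in $2D$. arXiv:2502.10583.

\bibitem{CRb} N.~Chenavier and C.~Y. Robert. Limit theorems for squared increment sums of the maximum of two isotropic fractional Brownian fields under fixed-domain asymptotics. arXiv:2502.12184.

\bibitem{CRc} N.~Chenavier and C.~Y. Robert. Asymptotic properties of maximum composite likelihood estimators for max-stable Brown--Resnick random fields over a fixed-domain. arXiv:2503.05880.

\bibitem{DM} R.~L. Dobrushin and P.~Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete}, 50:27--52, 1979.

\bibitem{GH} D.~Geman and J.~Horowitz. Occupation densities. \emph{Ann. Probab.}, 8:1--67, 1980.

\bibitem{HX} M.~Hong and F.~Xu. Derivatives of local times for some Gaussian fields. \emph{J. Math. Anal. Appl.}, 484:123716, 2020.

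\bibitem{JNP} A.~Jaramillo, I.~Nourdin and G.~Peccati. Approximation of fractional local times: zero energy and derivatives. \emph{Ann. Appl. Probab.}, 31:2143--2191, 2021.

\bibitem{KSH} Z.~Kabluchko, M.~Schlather and L.~de Haan. Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab.}, 37:2042--2065, 2009.

\bibitem{Le} K.~L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.}, 25, paper no.~38, 2020.

\bibitem{MP} T.~Matsuda and N.~Perkowski. An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. arXiv:2206.01686.

\bibitem{NNT} I.~Nourdin, D.~Nualart and C.~A. Tudor. Central and non-central limit theorems for weighted power variations of fractional Brownian motion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46:1055--1079, 2010.

\bibitem{PY} M.~D. Penrose and J.~E. Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.}, 11:1005--1041, 2001.

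\bibitem{PR} M.~Podolskij and M.~Rosenbaum. Asymptotic behavior of local times related statistics for fractional Brownian motion. \emph{J. Financial Econometrics}, 16:588--598, 2018.

\bibitem{RV} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.}, 11:315--392, 2014.

\bibitem{Robert} C.~Y. Robert. Power variations for a class of Brown--Resnick processes. \emph{Extremes}, 23:215--244, 2020.

\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, Berlin, 2008.

\bibitem{Taqqu} M.~S. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete}, 31:287--302, 1975.

\bibitem{Zhang} L.~Zhang. Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. \emph{Bernoulli}, 12:1019--1043, 2006.

\end{thebibliography}

\newpage
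\appendix

\noindent{\LARGE\bf Supplementary material}

\section{Existence of the local times and of their derivatives}\label{sec:A}

\begin{proof}[Proof of Proposition \ref{prop:LT}]
Each $\Phi_r:\R^m\to L^2$ is smooth, and its derivatives of positive order are bounded. Since $\phi$ is Lipschitz, $\Phi_r(z)\to\Phi(z)$ in $L^2$ as $r\downarrow0$.

Let $|\alpha|=j+1$ with $1\le j\le J$, and let $x\in\C_r$. Given $\F_r$, the vector $\W(x)$ is distributed as $\Y_r(x)+s_rZ$. The two parts of Lemma~\ref{lem:max} give
\[
\E\big[\partial^\alpha\phi_{s_r^2}(z+\Y_r(x))^2\big]\le Cr^{-2jH}\,\PP\big(\iota(z+\W(x))\ne\iota(z+\Y_r(x))\big)\le Cr^{-2jH}(r/|x|)^{H/2}.
\]
By (F4) and \eqref{eq:orth}, applied at scale $2r$ with $A=\C_r$,
\[
\|\partial^\alpha\Phi_r(z)-\partial^\alpha\Phi_{2r}(z)\|_2\le Cr^{1-jH+H/4},
\]
uniformly in $z$. For $|\alpha|=1$, the same argument gives the bound $Cr$. All these exponents are positive, because $jH\le1$. For every $r$, the derivatives of orders $1,\dots,J+1$ of $\Phi_{r2^{-n}}$ therefore converge uniformly on $\R^m$ as $n\to\infty$. Hence $\Phi$ is of class $C^{J+1}$, these derivatives of $\Phi$ are bounded, and \eqref{eq:LTrate} holds.

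Finally, $\int_\C\phi_{s^2}(z+\W(x))\dd x=\E_Z\Phi(z+sZ)$. The integral in \eqref{eq:LTmoll} is thus equal to $\E_Z\partial^\alpha\Phi(z+sZ)$. It converges to $\partial^\alpha\Phi(z)$, since $\partial^\alpha\Phi$ is bounded and continuous with values in $L^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:R}}\label{sec:B}

By (F2), $\|\omega_{i,r}(x)\|_4\le Cr^{2H-2}$. Together with (F4) and \eqref{eq:orth}, this gives
\begin{equation}\label{eq:Rstep}
\|\cR_r-\cR_{r'}\|_2\le Cr^{2H-1},\qquad r\le r'\le2r .
\end{equation}
Since $\cR_r=0$ for $r\ge1$, summing over the scales $r,2r,4r,\dots$ proves (i).

\subsection{The case $H=1/2$}

Fix $\bar r\in(0,1)$ and set $f_i(x)=\one_{\{\iota(z+\Y^\circ_{\bar r}(x))=i\}}$. For $t\le\bar r$ and $x\in\C_t$, let
\[
M_t(x)=\sum_i(p_{i,t}(x)-f_i(x))\,\omega_{i,t}(x).
\]
By Lemma~\ref{lem:max}(ii), $\E[M_t(x)^2]\le Ct^{-2}\min\{1,(\bar r/|x|)^{1/8}\}$. For $r<\bar r$, let $t_0=r$ and $t_{n+1}=\min(2t_n,\bar r)$, stopping when $\bar r$ is reached. Then
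\[
\int_{\C_r}M_r=\int_{\C_{\bar r}}M_{\bar r}+\sum_n\int_{\C_{t_n}\setminus\C_{t_{n+1}}}M_{t_n}+\sum_n\int_{\C_{t_{n+1}}}(M_{t_n}-M_{t_{n+1}}).
\]
The terms of the first sum have norms at most $Ct_n$. Those of the second sum are orthogonal by (F4), and have second moments at most $C\bar r^{1/8}$ by \eqref{eq:orth}. Also, $\|\int_{\C\setminus\C_r}f_i\omega_{i,r}\|_2\le Cr$. Thus
\begin{equation}\label{eq:half}
\Big\|\cR_r-\sum_i\int_\C f_i\,\omega_{i,r}\Big\|_2^2\le C\bar r^{1/8}\log(1/r)+C_{\bar r}.
\end{equation}

The fields $G_i=\nabla(Y_r^{(i)}-Y_{\bar r}^{(i)})$ are independent of each other and of $\G_{\bar r}$. Their covariance matrix is
\[
\Sigma_r(u)=-\int_r^{\bar r}\nabla^2\kappa(u/t)\,t^{-2}\dd t .
\]
In Hilbert--Schmidt norm, $|\Sigma_r(u)|\le C/\max(r,|u|)$. By \eqref{eq:kappa}, $\Sigma_r(u)=\frac12\nabla^2|u|+O(1/\bar r)$ for $|u|\ge r$, and the matrix $\nabla^2|u|$ has norm $1/|u|$. Consequently, for every fixed $a>0$,
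\begin{equation}\label{eq:log}
2\int_{|u|\le a}|\Sigma_r(u)|^2\dd u=\pi\log(1/r)+O(1),\qquad r\downarrow0 .
\end{equation}

Write $\omega_{i,r}=\omega_{i,\bar r}+2\nabla Y_{\bar r}^{(i)}\cdot G_i+(|G_i|^2-\E|G_i|^2)$. Since $1/|u|$ is locally integrable, the first two terms contribute at most $C_{\bar r}$ to $\|\int_\C f_i\omega_{i,r}\|_2$. We are left with
\[
I_r=\sum_i\int_{A_i}(|G_i|^2-\E|G_i|^2)\dd x,\qquad A_i=\{x\in\C:f_i(x)=1\}.
\]
Given $\G_{\bar r}$, this variable has the form $\sum_n\lambda_n(\xi_n^2-1)$, with independent standard Gaussian variables $\xi_n$. The $\lambda_n$ are the eigenvalues of the operators with kernel $\Sigma_r(x-y)$ on the spaces $L^2(A_i;\R^2)$. By Schur's test, $\sup_n\lambda_n\le C$. The conditional variance is
\[
2\int|\Sigma_r(u)|^2\,\Theta(u)\dd u,\qquad\Theta(u)=\sum_i\operatorname{area}(A_i\cap(A_i-u)).
\]
The function $\Theta$ is continuous, vanishes for $|u|\ge2$, and satisfies $0\le\Theta\le\Theta(0)=1$. By \eqref{eq:log}, the conditional variance divided by $\log(1/r)$ tends to $\pi$, a.s.\ and boundedly. By Lindeberg's theorem, $I_r/\sqrt{\log(1/r)}$ converges to $\mathcal N(0,\pi)$ conditionally on $\G_{\bar r}$. Since $\bar r$ is arbitrarily small, (ii) follows from \eqref{eq:half} and Lemma~\ref{lem:approx}.

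\subsection{The case $H>1/2$}

By \eqref{eq:Rstep}, $(\cR_r)$ is Cauchy in $L^2$ as $r\downarrow0$. Let $\mathcal E_t=\int_\C\xi_t(x)\dd x$ be the expression under the limit in \eqref{eq:Rdef}. The covariance of $\X_r$ is even, so $\nabla_t\X_r(x)$ is independent of $\X_r(x)$. For $t\le r$ and $x\in\C_r$, it follows that
\[
\E[\xi_t(x)\mid\F_r]=\sum_ip_{i,r}(x)\left\{|\nabla_tY_r^{(i)}(x)|^2-\E|\nabla_tY_r^{(i)}(x)|^2\right\}.
\]
This variable has norm at most $Cr^{2H-2}$, while $\|\xi_t(x)\|_2\le Ct^{2H-2}$. Applying \eqref{eq:orth} successively at the scales $t,2t,4t,\dots,r$ yields
\[
\Big\|\mathcal E_t-\int_{\C_r}\E[\xi_t(x)\mid\F_r]\dd x\Big\|_2\le Cr^{2H-1}.
\]
For fixed $r$, the integral tends to $\cR_r$ in $L^2$ as $t\downarrow0$, by (F2). Letting $r\downarrow0$ proves \eqref{eq:Rdef}.

Let $\overline W=m^{-1/2}\sum_iW^{(i)}$. This is a standard fractional Brownian field, independent of the differences $W^{(i)}-W^{(k)}$. Let $\overline{\mathcal E}_t$ and $\overline\cR$ be the centered variables obtained by applying \eqref{eq:Rdef} to the single field $\overline W$. The index $\iota(z+\W(x))$ and the fields $W^{(i)}-m^{-1/2}\overline W$ are functions of the differences. Given the differences, $\mathcal E_t-m^{-1}\overline{\mathcal E}_t$ is therefore an affine function of $\overline W$, and so it is orthogonal to $\overline{\mathcal E}_t$. By Wick's formula and Fatou's lemma,
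\[
\E[\cR\,\overline\cR]=\frac1m\lim_{t\downarrow0}\E[\overline{\mathcal E}_t^2]\ge\frac1{2m}\int_{\C^2}\big|(\nabla^2|\cdot|^{2H})(x-y)\big|^2\dd x\dd y>0 .
\]
If $\cR$ were a function of the differences, the left-hand side would vanish. This proves (iii).\qed

\section{Technical lemmas}\label{sec:C}

\subsection{Bounds for the maximum function}

\begin{lemma}\label{lem:max}
\leavevmode
\begin{enumerate}[(i)]
\item If $|\alpha|\ge1$, then $|\partial^\alpha\phi_{s^2}|\le C_\alpha s^{1-|\alpha|}$. If $|\alpha|\ge2$, then
\[
|\partial^\alpha\phi_{s^2}(a)|^2\le C_\alpha s^{2-2|\alpha|}\,\PP(\iota(a+sZ)\ne\iota(a)).
\]
\item For every $x\ne0$ and every random vector $V$, not necessarily independent of $\W$,
\[
\PP\big(\iota(z+\W(x)+V)\ne\iota(z+\W(x))\big)\le C\big(|x|^{-H}\E|V|\big)^{1/2},
\]
uniformly in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\partial^\alpha=\partial^{\alpha'}\partial_i$, and let $\mathrm{He}_{\alpha'}$ be the Hermite polynomial with multi-index $\alpha'$. Differentiating the Gaussian density gives
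\[
\partial^\alpha\phi_{s^2}(a)=s^{-|\alpha'|}\,\E\big[\one_{\{\iota(a+sZ)=i\}}\mathrm{He}_{\alpha'}(Z)\big].
\]
If $\alpha'\ne0$, then $\mathrm{He}_{\alpha'}(Z)$ is centered, and we may subtract $\one_{\{\iota(a)=i\}}$ from the indicator. The Cauchy--Schwarz inequality proves (i).

Let $t>0$. On the event in (ii), either $|V|>t$, or two coordinates of $z+\W(x)$ are within $2t$ of each other. The probability is thus at most $\E|V|/t+Ct|x|^{-H}$, and we optimize over $t$.
\end{proof}

\subsection{Bounds for sums over Delaunay edges}

The proof of the next lemma is the usual stabilization argument for Voronoi and Delaunay graphs; see \cite{PY}.

\begin{lemma}\label{lem:Del}
\leavevmode
\begin{enumerate}[(i)]
\item For every $p\ge0$, the variable $\sum_{e:\,x_e\in Q_k}(1+\ell_e/\delta)^p$ has finite moments of all orders, which depend neither on $k$ nor on $N$.
\item Let $f:\C\to\R$ be bounded and measurable. Let $F:\R^2\to\R$ be even and measurable, with $|F(h)|\le C(1+|h|)^p$. Let $\mathbf u$ be uniform on the unit circle and independent of $D$. Then $\sum_{e\in E_N}f(x_e)F((y_e-x_e)/\delta)$ has mean $3N\,\E[F(D\mathbf u)]\int_\C f$ and variance at most $C_FN\int_\C f^2$.
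\item Almost surely, $|E_N|\ge|P_N\cap\C|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, we work with $P_1$. Divide the plane into six sectors with apex $x$ and angle $\pi/3$. Let $T(x)$ be the smallest radius within which every sector contains a point of $P_1\setminus\{x\}$. Then $\PP(T(x)>t)\le6e^{-\pi t^2/6}$. The Voronoi cell of $x$ in $P_1\cup\{x\}$ lies within distance $T(x)$ of $x$. Hence the Delaunay neighbors of $x$ lie within distance $2T(x)$, and they are determined by the points within that distance. This remains true if further points are inserted.

Let $\Psi(x)$ be the sum of $F(y_e-x)$ over the edges of $P_1\cup\{x\}$ with $x_e=x$. Then
\[
|\Psi(x)|\le C(1+T(x))^p\big(1+|P_1\cap\overline B(x,2T(x))|\big).
\]
Thus $\Psi(x)$ has moments of all orders, uniformly after the insertion of any fixed number of points. Assertion (i) follows from the multivariate Mecke formula.

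The mean in (ii) follows from stationarity and isotropy, since $F$ is even and the edge intensity is $3$. By the Mecke formula, the variance at unit intensity is
\[
\E[\Psi(0)^2]\int f^2+\iint f(x)f(x')\,c(x-x')\dd x\dd x' .
\]
Here $c(x-x')$ is the mean of $\Psi(x)\Psi(x')$ with both points inserted, minus $(\E\Psi(0))^2$. Put $d=|x-x'|$. On $\{T(x)<d/4\}$, the insertion of $x'$ does not affect $\Psi(x)$. Moreover, $\Psi(x)\one_{\{T(x)<d/4\}}$ and $\Psi(x')\one_{\{T(x')<d/4\}}$ are independent. H\"older's inequality gives $|c(x-x')|\le Ce^{-d^2/C}$, and the variance bound follows from Young's inequality.

For (iii), the triangles around a vertex cover a neighborhood of it, so every vertex has a neighbor on its right.
\end{proof}

\subsection{An approximation principle}

\begin{lemma}\label{lem:approx}
Suppose that, for every $\varepsilon>0$, there exist $s_\varepsilon\ge0$ and a sequence $(X'_N)$ such that $\limsup_N\|X_N-X_N'\|_2\le\varepsilon$, and such that $(X_N')$ satisfies \eqref{eq:stable} with $s=s_\varepsilon$ for all bounded $\G_\varepsilon$-measurable $\Xi$. Then $s=\lim_{\varepsilon\downarrow0}s_\varepsilon$ exists, and $X_N\Rrightarrow\mathcal N(0,s^2)$.
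\end{lemma}

\begin{proof}
We have $\limsup_N|\,\|X_N\|_2-s_\varepsilon|\le\varepsilon$ for every $\varepsilon$. Hence $\|X_N\|_2$ has a finite limit $s$, and $|s-s_\varepsilon|\le\varepsilon$. Let $\Xi$ be bounded and $\G_{\varepsilon_0}$-measurable for some $\varepsilon_0$. The second part of \eqref{eq:stable} follows from $|e^{\mathrm iuX_N}-e^{\mathrm iuX_N'}|\le|u||X_N-X_N'|$, by letting $N\to\infty$ and then $\varepsilon\downarrow0$. Such variables $\Xi$ are dense in $L^1(\sigma(\mathbf B))$.
\end{proof}

\end{document}
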